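\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\tilde b}
\newcommand{\td}{\tilde d}
\newcommand{\oc}{\circledast}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Convergence to the endemic equilibrium]{Convergence to the endemic equilibrium in epidemic models with varying infectivity and waning immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the epidemic model of Forien, Pang, Pardoux and Zotsa-Ngoufack, in which random infectivity and susceptibility functions are drawn at each infection. These authors conjectured that its deterministic limit converges to the endemic equilibrium when $R_0$ exceeds a threshold $R_c$. We prove that every solution which does not die out converges to this equilibrium when $R_0$ is close to $R_c$, under first moment conditions, and when $R_0$ is large, under non-degeneracy conditions. The values of $R_0$ for which convergence fails are thus confined to a compact subset of $(R_c,\infty)$. This is best possible, since they can cover any given compact subset of $(1,\infty)$ in a model with $R_c=1$. The first moment condition on immunity is also sharp.

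In both ranges of $R_0$, we extend the functional law of large numbers from bounded time intervals to intervals whose length is exponential in the population size.
\end{abstract}

\maketitle

\section{Introduction}

When an infection gives only temporary protection, the population is continually resupplied with susceptible individuals. One would like to know whether the disease then settles at a constant level or comes back in waves. The study of endemic states with age-dependent infectivity and susceptibility goes back to Kermack and McKendrick \cite{KMK}. Forien, Pang, Pardoux and Zotsa-Ngoufack \cite{FPPZ} introduced an individual-based model in which both are random functions, redrawn at each infection. They proved a functional law of large numbers (FLLN) on bounded time intervals. They also showed that the limit dies out if $R_0<R_c:=\E[1/\gamma_*]$, where $\gamma_*$ is the susceptibility long after an infection. For $R_0>R_c$ there is a unique endemic equilibrium. By Theorem 4.2(i) of \cite{FPPZ}, it is the only possible positive limit \emph{if} the solution converges. The convergence itself is Conjecture 4.1 of that paper.

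The model has since been extended to vaccination \cite{FCG,Z26} and to memory of the last infection \cite{GZ}, and its fluctuations have been described \cite{Z25}. The closest result on stability is that of Gu\'erin and Zotsa-Ngoufack \cite{GZ}. They prove local stability for bounded infectious periods, provided that a characteristic equation has no root in the closed right half-plane. Global results are known for special cases. Nakata and R\"ost \cite{NR} treat the SIS model with constant infectivity. Gripenberg \cite{Gr} and Stech and Williams \cite{SW} give sufficient conditions when immunity is lost instantaneously, and Thieme and Yang \cite{TY} do so for constant infectivity and recovery rates. On the other hand, Hethcote, Stech and van den Driessche \cite{HSD} found that a long immune period can produce oscillations; see also \cite{DM,SCC}. Convergence therefore cannot hold for all laws and all $R_0>R_c$.

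In the present paper we fix general laws for the shapes of the two random functions and let $R_0$ vary. We prove global convergence at both ends of the range $(R_c,\infty)$ (Theorems \ref{th:near} and \ref{th:large}), with no restriction on the speed of waning and no spectral assumption. Theorem \ref{th:sharp} shows that nothing more holds for all laws, and that our moment condition on immunity cannot be weakened. It also shows that, when $\gamma_*$ is random, an epidemic may die out although $R_0>R_c$. Finally, Theorem \ref{th:flln} extends the FLLN to times of order $e^{cN}$ in a population of size $N$. The laws of $\gamma_*$ and of the infectivity may be heavy tailed, and infectivity and susceptibility may be dependent.

Let us describe the method. Near the threshold we measure time by the cumulative force of infection, as in Sellke's construction \cite{Se}. In this clock the nonlinear system is close, globally, to a linear convolution equation whose symbol has positive real part. For large $R_0$ we show that the force of infection becomes and stays large, and we compare the incidence with a renewal equation. The two regimes are reminiscent of the weak and strong connectivity regimes for neuron models \cite{PPS,MQW}. In our setting, however, the interaction is not assumed weak and the rates have no a priori lower bound. For the FLLN we combine a concentration version of the coupling of \cite{FPPZ,Ch} with the absence of non-constant trajectories that stay near the equilibrium for all negative times.

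\subsection*{Organization of the paper}
Section \ref{s:model} recalls the model. The results on the endemic equilibrium and on the FLLN are stated in Sections \ref{s:end} and \ref{s:flln}, and proved in Sections \ref{s:pend} and \ref{s:pflln}.

\subsection*{Notation}
We write $|r|_1$ for the norm of $r\in L^1(\R_+)$, $\hat r$ for its Laplace transform, and $r*g(t)=\int_0^\infty r(a)g(t-a)da$. On $\R^3$, $|\cdot|$ is the maximum norm. Statements of \cite{FPPZ} are numbered as in its arXiv version.

\section{Model description}\label{s:model}

\subsection{Definition of the model}
Let $(\lambda,\gamma)$ and $(\lambda_0,\gamma_0)$ be random pairs of non-negative c\`adl\`ag functions on $\R_+$. Each of $N$ individuals starts with an independent copy of $(\lambda_0,\gamma_0)$ and receives a new independent copy of $(\lambda,\gamma)$ at each infection. The individual's infectivity and susceptibility are the values of the current pair at the time elapsed since it was received. Let $F^N(t)$ and $S^N(t)$ be their averages over the population. An individual is infected at a rate equal to his or her susceptibility times $F^N(t)$. Put
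\[
\eta=\sup\{t:\lambda(t)>0\},\qquad \gamma_*=\lim_{t\to\infty}\gamma(t),\qquad t_*=\inf\{t:\gamma(t)\ge\gamma_*/2\},
\]
with $\sup\emptyset=0$, and define $\eta_0$ and $\gamma_{0,*}$ likewise. Let $I^N(t)$ be the proportion of individuals whose current period $\eta$ or $\eta_0$ has not ended. The following assumption is in force throughout.

\begin{assumption}\label{a:0}
\begin{enumerate}
\item[(i)] $\lambda=R_0\lambda^\circ$, where $\E\int_0^\infty\lambda^\circ=1$ and $\lambda^\circ\le\lambda^\circ_*$ for a constant $\lambda^\circ_*$. Also $\lambda_0\le\lambda_*:=R_0\lambda_*^\circ$.
\item[(ii)] $\gamma$ and $\gamma_0$ are non-decreasing, bounded by $1$, and vanish on $[0,\eta)$ and $[0,\eta_0)$ respectively.
\item[(iii)] $R_c:=\E[1/\gamma_*]$, $\E[t_*]$ and $\E[\eta_0]$ are finite, and $\gamma_{0,*}>0$ almost surely.
\end{enumerate}
\end{assumption}

When $R_c<\infty$, this follows from Assumptions 2.1, 4.1 and 4.2 of \cite{FPPZ}, but it allows more general initial conditions. Note that $\eta\le t_*$, so $0<\E[\eta]<\infty$. The law of $(\lambda^\circ,\gamma)$ is fixed, while $R_0>R_c$ and the initial law vary. We write $p=\E[\lambda^\circ]$ for the density of the generation time, $p^c(a)=\int_a^\infty p$, and $m=\int_0^\infty p^c\in(0,\infty]$ for its mean.

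\subsection{The deterministic limit}
By Theorems 3.1 and 3.2 of \cite{FPPZ} and their proofs, $X^N=(S^N,F^N,I^N)$ converges in probability, locally uniformly, to the unique c\`adl\`ag solution $X=(S,F,I)$ of the following system. With $b=SF$,
\[
\Pi(t,a)=\exp\Big(-\int_0^a\gamma(r)F(t-a+r)dr\Big),\qquad \Pi_0(t)=\exp\Big(-\int_0^t\gamma_0F\Big),
\]
it reads
\begin{align}
F(t)&=\E[\lambda_0(t)]+R_0\int_0^tp(a)b(t-a)da,\label{eF}\\
S(t)&=\E[\gamma_0(t)\Pi_0(t)]+\int_0^t\E[\gamma(a)\Pi(t,a)]b(t-a)da,\label{eS}\\
I(t)&=\P(\eta_0>t)+\int_0^t\P(\eta>a)b(t-a)da.\label{eI}
\end{align}
One has $S\le1$, $I\le1$, $F\le\lambda_*I$, and by \cite[Lemma 3.1]{FPPZ},
\begin{equation}\label{eM}
1=\E[\Pi_0(t)]+\int_0^t\E[\Pi(t,a)]b(t-a)da.
\end{equation}
Let $\Gamma(a)=\int_0^a\gamma$. For $y>0$ put
\[
Q_y(a)=\E\big[e^{-y\Gamma(a)}\big],\qquad q_y(a)=\E\big[y\gamma(a)e^{-y\Gamma(a)}\big],\qquad H(y)=y\int_0^\infty Q_y .
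\]
Thus $q_y$ is the density of the time between two infections under a constant force of infection $y$. The function $H$ is an increasing bijection from $(0,\infty)$ onto $(R_c,\infty)$ \cite[Lemma 7.1]{FPPZ}. The endemic equilibrium is
\[
X_*=(1/R_0,\,F_*,\,\E[\eta]b_*),\qquad H(F_*)=R_0,\qquad b_*=F_*/R_0=1/|Q_{F_*}|_1 .
\]
Since $H(y)\ge y\E[\eta]$, we have $F_*\le\lambda_*$.

\section{The endemic equilibrium}\label{s:end}

Let $\Phi(t)=\int_0^tF$. We say that a solution \emph{dies out} if $\Phi(\infty)<\infty$, in which case $F$ and $I$ tend to $0$ by dominated convergence. Otherwise we call it \emph{persistent}. Our first result holds for every $R_0>R_c$.

\begin{prop}\label{p:all}
\begin{enumerate}
\item[(i)] Every persistent solution satisfies $\liminf_{t\to\infty}F(t)\le F_*\le\limsup_{t\to\infty}F(t)$.
\item[(ii)] If $S(0)F(0)>0$ and $\gamma_*\wedge\gamma_{0,*}\ge c$ almost surely, for a constant $c>1/R_0$, then the solution is persistent.
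\end{enumerate}
\end{prop}

We next consider $R_0$ close to $R_c$. Define
\[
\theta(a)=1-\gamma(a)/\gamma_*,\qquad \zeta=\int_0^\infty\theta(a)da .
\]
If $\gamma$ jumps from $0$ to $\gamma_*$ in one step, then $\zeta$ is the time of the jump. In general $\zeta\ge\eta$ is the equivalent duration of full immunity.

\begin{assumption}\label{a:near}
$\E[\zeta]<\infty$. Moreover, $\gamma_*$ is deterministic or $m<\infty$.
\end{assumption}

\begin{theorem}\label{th:near}
Under Assumption \ref{a:near}, there is $R_1>R_c$, depending only on the law of $(\lambda^\circ,\gamma)$, such that for $R_c<R_0<R_1$ every persistent solution satisfies $X(t)\to X_*$ as $t\to\infty$.
\end{theorem}

For large $R_0$ we do not need Assumption \ref{a:near}. We use the following instead.

\begin{assumption}\label{a:large}
\begin{enumerate}
\item[(i)] For some $a_1\ge0$, $p$ is bounded away from $0$ on every compact subset of $[a_1,\infty)$.
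\item[(ii)] There is a non-zero $q\in L^1(\R_+)$, $q\ge0$, such that $\int_0^\infty(q-q_y)_+\to0$ as $y\to\infty$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{th:large}
Under Assumption \ref{a:large}, there is $R_2<\infty$, depending only on the law of $(\lambda^\circ,\gamma)$, such that for $R_0>R_2$ every persistent solution satisfies $X(t)\to X_*$ as $t\to\infty$.
\end{theorem}

\begin{remark}\label{r:ass}
Part (i) of Assumption \ref{a:large} is weaker than Assumption 4.4 of \cite{FPPZ}, which requires $p(s+t)\ge h(s)p(t)$ for a positive decreasing $h$. Part (ii) holds if $\gamma(t)=\tilde\gamma(t-\xi)\ind{t\ge\xi}$, where $\xi\ge0$ has a density $f$ and is independent of $\tilde\gamma$. Indeed, then $q_y=\E[f(\cdot-\tilde T_y)]$, where the reinfection times $\tilde T_y$ associated with $\tilde\gamma$ can be chosen decreasing in $y$, so that $q_y$ converges in $L^1$. This covers the Kermack--McKendrick model of \cite[Section 5]{FPPZ}, where $\xi=\eta$.
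\end{remark}

Conjecture 4.1 of \cite{FPPZ} concerns a deterministic $\gamma_*$. In that case Proposition \ref{p:all}(ii) gives the following.

\begin{coro}
Suppose that $\gamma_*$ is deterministic, $\gamma_{0,*}\ge\gamma_*$ and $S(0)F(0)>0$. If $\E[\zeta]<\infty$, then $X(t)\to X_*$ for $R_c<R_0<R_1$. Under Assumption \ref{a:large}, $X(t)\to X_*$ for $R_0>R_2$.
\end{coro}

\begin{remark}
Theorem 4.2(ii) and Conjecture 4.1 of \cite{FPPZ} are stated under Assumptions 4.3 and 4.4 of that paper, which cannot hold together. The first requires $\gamma$ to be positive at a deterministic time, so that $p$ has compact support. The second then forces $p=0$. We therefore read the conjecture with that time allowed to be random, as in our Assumption \ref{a:0}.
\end{remark}

We now show that these results are sharp in three respects. In the next theorem, $\lambda^\circ(t)=\ind{t<\eta}$ with $\eta$ exponential of mean $1$. A \emph{standard} initial condition consists of newly infected individuals and of individuals with $(\lambda_0,\gamma_0)\equiv(0,1)$, both in positive proportions.

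\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(i)] Let $\mathcal K\subset(1,\infty)$ be compact. There is $\tau>0$ such that, for $\gamma(t)=\ind{t\ge\eta+\tau}$ and every $R_0\in\mathcal K$, $F$ has no limit for some standard initial condition. Here $R_c=1$, and Assumptions \ref{a:near} and \ref{a:large} hold.
\item[(ii)] Let $w:\R_+\to[1,\infty)$ increase to infinity. There is a law of $\gamma$ with $\gamma_*=1$ and $\E\int_0^\infty\theta/w<\infty$, and a sequence of values of $R_0$ decreasing to $R_c=1$, for each of which $F$ has no limit for some standard initial condition.
\item[(iii)] There is a law of $\gamma$ satisfying Assumption \ref{a:near}, with $\gamma_*$ random, and a standard initial condition, for which the solution dies out for all $R_0>R_c$ close enough to $R_c$.
\end{enumerate}
\end{theorem}

\begin{remark}
The oscillations in (i) are those found in \cite{HSD} by a Hopf bifurcation analysis. What we add is non-convergence throughout $\mathcal K$, from initial conditions of the type used in \cite{FPPZ}. Part (iii) shows that the word ``persistent'' cannot be removed from Theorem \ref{th:near}. We do not know whether that theorem holds when $\gamma_*$ is random and $m=\infty$, and we do not claim that Assumption \ref{a:large} is optimal.
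\end{remark}

\section{Functional law of large numbers}\label{s:flln}

\begin{theorem}\label{th:flln}
Suppose that Assumption \ref{a:near} holds and $R_c<R_0<R_1$, or that Assumption \ref{a:large} holds and $R_0>R_2$. Suppose that the solution $X$ is persistent. Then for every $\eps>0$ there is $c>0$ such that
\[
\lim_{N\to\infty}\P\Big(\sup_{0\le t\le e^{cN}}|X^N(t)-X(t)|>\eps\Big)=0 .
\]
In particular, the convergence is uniform on $[0,T_N]$ whenever $\log T_N=o(N)$.
\end{theorem}

The exponential order cannot be improved. The Markovian SIS model satisfies both assumptions, and its extinction time is exponential in $N$ \cite{AD}.

\section{Proofs for the endemic equilibrium}\label{s:pend}

\subsection{Preliminaries}
We treat two kinds of trajectories together. The second kind is needed for Theorem \ref{th:flln}.

A \emph{forward trajectory} is a persistent solution, extended by $0$ to negative times. For it we put $\|g\|=\limsup_{t\to\infty}|g(t)|$.

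Given $\eps_0\in(0,1/2]$, a \emph{backward trajectory} is a measurable pair $(S,F)$ on $(-\infty,0]$, with $0\le S\le1$ and $|F-F_*|\le\eps_0F_*$, which satisfies \eqref{eF}, \eqref{eS} and \eqref{eM} with the initial terms removed and the integrals taken over $(0,\infty)$. For it we put $\|g\|=\sup_{t\le0}|g(t)|$, and we define $I$ from \eqref{eI} in the same way.

We write $g\doteq g'$ if $\|g-g'\|=0$, and $o_t(1)$ for a term that vanishes as $t\to\infty$. Along a forward trajectory, $\Pi_0(t)\to0$ and $\Pi(t,t-s)\to0$ for fixed $s$, because $\Phi(\infty)=\infty$. Hence, for both kinds,
\begin{equation}\label{eq3}
F\doteq R_0\,p*b,\qquad S\doteq\int_0^\infty\E[\gamma(a)\Pi(\cdot,a)]b(\cdot-a)da,\qquad 1\doteq\int_0^\infty\E[\Pi(\cdot,a)]b(\cdot-a)da .
\end{equation}
Put $\tb=b-b_*$ and $x=\|\tb\|<\infty$. Then
\begin{equation}\label{fx}
\|F-F_*\|=R_0\|p*\tb\|\le R_0x .
\end{equation}
If $x=0$, then $X\doteq X_*$. Theorems \ref{th:near} and \ref{th:large} therefore follow from the next statement.

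\begin{prop}\label{p:main}
Suppose that Assumption \ref{a:near} holds and $R_0$ is close enough to $R_c$, or that Assumption \ref{a:large} holds and $R_0$ is large enough. Then there is $\eps_0$ such that $x=0$ for every forward and every backward trajectory.
\end{prop}

For $r\in L^1(\R_+)$ and $g$ bounded, let
\[
r\oc g(t)=\int_{-\infty}^tr\Big(\int_s^tF\Big)g(s)F(s)ds .
\]
This is the ordinary convolution in the variable $u=\Phi(t)$. Hence $r_1\oc(r_2\oc g)=(r_1*r_2)\oc g$ and $r\oc1\doteq\int r$, and both $\|r\oc g\|$ and $\|r*g\|$ are at most $|r|_1\|g\|$.

\begin{lemma}\label{l:conv}
Let $r,r_0\in L^1(\R_+)$. The following hold for all bounded $g$, with constants that do not depend on the trajectory or on $R_0$.
\begin{enumerate}
\item[(i)] If $\alpha>0$ and $\alpha+\hat r(z)\neq0$ for $\Re z\ge0$, then $\|g\|\le C\|\alpha g+r\oc g\|$.
\item[(ii)] If $\hat r_0(z)\ne0$ for $\Re z\ge0$ and $0$ lies in the support of $r_0$, then for each $\eps>0$ there is $C$ such that $\|r*g\|\le C\|r_0*g\|+\eps\|g\|$.
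\item[(iii)] Let $\omega_n(a)=|p^{*n}(\cdot-a)-p^{*n}|_1\le2$. Then $\omega_n(a)\to0$ for each $a$, and
\[
\Big\|r*g-g\int r\Big\|\le 2n|r|_1\|g-p*g\|+\|g\|\int_0^\infty|r|\,\omega_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Under the condition in (i), the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that $\alpha\delta_0+r$ has a convolution inverse $\alpha^{-1}\delta_0+r'$ with $r'\in L^1(\R_+)$. Under the conditions in (ii), Nyman's theorem \cite{Ny,Da} states that $r_0*L^1(\R_+)$ is dense in $L^1(\R_+)$. This gives (i) and (ii).

For (iii), split $g$ into $g-p^{*n}*g$ and $p^{*n}*g$, and use $\|g-p^{*n}*g\|\le n\|g-p*g\|$. Since $p$ is right-continuous, it is a mixture with a uniform density $\upsilon$ as one component. The densities $\upsilon^{*j}$ are unimodal and their maxima tend to $0$, so $|\upsilon^{*j}(\cdot-a)-\upsilon^{*j}|_1\to0$. The number of factors $\upsilon$ in $p^{*n}$ is binomial and tends to infinity. Hence $\omega_n(a)\to0$.
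\end{proof}

Finally, we introduce the following random functions, which depend on $\gamma$:
\[
M(t)=\int_0^\infty\Pi(t,a)b(t-a)da,\qquad d(t)=\int_0^\infty\theta(a)\Pi(t,a)b(t-a)da,\qquad k(v)=\gamma_*e^{-\gamma_*v}.
\]
For fixed $s$, the function $\pi(t)=\Pi(t,t-s)$ solves $\pi'=-\gamma_*F\pi+\gamma_*F\theta(t-s)\pi$ with $\pi(s)=1$. We apply the variation of constants formula and integrate against $b(s)ds$. Together with \eqref{eq3}, this gives
\begin{equation}\label{Md}
M=k\oc(S/\gamma_*+d),\qquad \E[M]\doteq1,\qquad S\doteq\E[\gamma_*(M-d)].
\end{equation}

\subsection{Proof of Proposition \ref{p:all}}
(i) Integrating \eqref{eF} gives
\[
R_0\int_0^tb-\Phi(t)=R_0\,p^c*b(t)-\int_0^t\E[\lambda_0].
\]
For every $L$ we have $p^c*b(t)\le\lambda_*L+p^c(L)\Phi(t)$, so the right side is $o(\Phi(t))$. Thus $S$, as a function of $u=\Phi(t)$, has Ces\`aro limit $1/R_0$. The kernel $A_y(v)=Q_y(v/y)$ has integral $H(y)$, so $A_y\oc S$ has Ces\`aro limit $H(y)/R_0$.

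Suppose that $F\le y$ on $[T,\infty)$. For $s\ge T$ we have $\gamma(r)\ge\gamma\big((\Phi(s+r)-\Phi(s))/y\big)$, and hence $\E[\Pi(t,t-s)]\le A_y(\Phi(t)-\Phi(s))$. By \eqref{eq3}, $1\le A_y\oc S+o_t(1)$. Therefore $H(y)\ge R_0$, that is, $y\ge F_*$. If $F\ge y>0$ on $[T,\infty)$, all these inequalities are reversed.

(ii) We have $S(t)\ge S(0)e^{-\lambda_*t}>0$ and $b\ge R_0S\,p*b$. Also $\int_0^\infty b>0$ by right-continuity. If the support of $b$ had a finite right endpoint $T$, then $\int_T^\infty p*b=\int_0^Tp^c(T-s)b(s)ds>0$, a contradiction. So $\int_T^\infty b>0$ for all $T$.

Suppose that $\Phi(\infty)<\infty$. Then $b$ is integrable, and by \eqref{eS} and \eqref{eM},
\[
c-S(t)\le\E[(c-\gamma_0(t))_+]+\int_0^t\E[(c-\gamma(t-s))_+]b(s)ds\longrightarrow0 .
\]
So $R_0S\ge1+\eps$ on some $[T,\infty)$, with $\eps>0$. Then $\int_T^\infty b\ge(1+\eps)\int_T^\infty p*b\ge(1+\eps)\int_T^\infty b$, which is impossible. \qed

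\subsection{Proof of Proposition \ref{p:main} near the threshold}
Take $\eps_0=1/2$ and $\delta:=R_0-R_c\le1$. In this subsection, $C$ and $o(1)$ are uniform over trajectories, and $o(1)\to0$ as $\delta\to0$. Put
\[
\sigma=R_0S-1,\qquad \bar k=\E[k],\qquad A(v)=\E[e^{-\gamma_*v}],
\]
so that $|A|_1=R_c$. By \eqref{Md},
\begin{equation}\label{two}
1\doteq A\oc S+\E[k\oc d],\qquad S\doteq\bar k\oc S+\E[\gamma_*(k\oc d-d)].
\end{equation}
The equilibrium satisfies the same relations, with $d$ replaced by $d_*=b_*\int_0^\infty\theta e^{-F_*\Gamma}$. Let $\td=d-d_*$. Since $|\td|\le C\zeta$, Fatou's lemma allows us to move $\|\cdot\|$ inside the expectations below.

When $m<\infty$, let $D=R_0\,p^c*b$, and add $\int_t^\infty\E[\lambda_0]$ to $D(t)$ in the forward case. Then $D$ is bounded, and $D'=R_0b-F=\sigma F$. An integration by parts gives $A\oc\sigma\doteq D-\bar k\oc D$. The first relation in \eqref{two} becomes
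\begin{equation}\label{D}
D-\bar k\oc D+R_0\E[k\oc d]\doteq\delta .
\end{equation}

\emph{Step 1: $\eps:=\max(\|F\|,F_*)=o(1)$.} We have $F_*=o(1)$, which settles the backward case. Consider a forward trajectory.

Suppose first that $\gamma_*$ is deterministic, and put $\rho=R_0\gamma_*\in(1,2]$. As $\theta(a)\Pi(t,a)=1$ for $a<\eta$, \eqref{Md} gives
\[
S\le\gamma_*(1-I)+o_t(1)\le\gamma_*(1-F/\lambda_*)+o_t(1).
\]
Thus $\|F\|\le R_0\|b\|\le\rho\|F(1-F/\lambda_*)\|$, and in particular $\|F\|\le\lambda_*/2$. The map $y\mapsto y(1-y/\lambda_*)$ increases on $[0,\lambda_*/2]$. Hence $\|F\|\le\rho\|F\|(1-\|F\|/\lambda_*)$, which gives $\|F\|\le\lambda_*(1-1/\rho)=o(1)$.

Suppose next that $m<\infty$. Take $t_n\to\infty$ with $D(t_n)\to\|D\|$. By \eqref{D}, $\limsup_n\E[k\oc d](t_n)\le\delta$. Fix $v\in(0,1]$. Since $k\ge\gamma_*/3$ on $[0,1]$, there are $s_n\le t_n$ with
\[
\Phi(t_n)-\Phi(s_n)\le v,\qquad \limsup_n\E[\gamma_*d(s_n)]\le3\delta/v .
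\]
Moreover $s_n\to\infty$, and $D(t_n)\le D(s_n)+R_0v$ because $\sigma\le R_0$. For $L>0$,
\[
p^c(a)\le L\,\E[\gamma_*\ind{\eta>a}]+p_L^c(a),\qquad p_L^c(a):=\E\Big[\ind{\int\lambda^\circ>L\gamma_*}\int_a^\infty\lambda^\circ\Big],
\]
and $|p^c_L|_1\to0$ as $L\to\infty$, because $m<\infty$. Thus $D\le R_0L\,\E[\gamma_*d]+R_0\lambda_*|p_L^c|_1+o_t(1)$, and
\[
\|D\|\le R_0\big(v+3L\delta/v+\lambda_*|p_L^c|_1\big).
\]
Taking $v=\sqrt\delta$ and $L=\delta^{-1/4}$ gives $\|D\|=o(1)$. Finally,
\[
\|F\|\le L\|D\|+R_0\lambda_*|(p-Lp^c)_+|_1\qquad\text{for every }L .
\]
The last norm tends to $0$ as $L\to\infty$, since $p^c>0$ wherever $p>0$. Hence $\|F\|=o(1)$.

\emph{Step 2: linearization of $d$.} We have
\[
\td(t)-\theta*\tb(t)=\int_0^\infty\theta(a)(\Pi(t,a)-1)\tb(t-a)da+b_*\int_0^\infty\theta(a)\big(\Pi(t,a)-e^{-F_*\Gamma(a)}\big)da .
\]
For fixed $a$, both $\|\Pi(\cdot,a)-1\|$ and $\Delta(a):=\|\Pi(\cdot,a)-e^{-F_*\Gamma(a)}\|$ are at most $1\wedge a\eps$. If $\|F-F_*\|\ge F_*/2$, then $b_*\le2x$ by \eqref{fx}, so $b_*\Delta(a)\le2x(1\wedge a\eps)$. Otherwise, the mean value theorem and \eqref{fx} give
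\[
b_*\Delta(a)\le b_*\|F-F_*\|\Gamma(a)e^{-F_*\Gamma(a)/2}\le xF_*\Gamma(a)e^{-F_*\Gamma(a)/2}\le x(1\wedge a\eps).
\]
Since $\E[\zeta]<\infty$, in both cases
\begin{equation}\label{lin}
\E\|\td-\theta*\tb\|\le3x\,\E\int_0^\infty\theta(a)(1\wedge a\eps)da=o(1)x .
\end{equation}
In particular $\E\|\td\|\le Cx$.

\emph{Step 3: the incidence varies slowly.} Add the two relations in \eqref{two} and subtract their equilibrium version. This gives
\[
\sigma+(A-\bar k)\oc\sigma\doteq-R_0\E[(1-\gamma_*)k\oc\td+\gamma_*\td].
\]
The symbol of the left side is $1+\E[(1-\gamma_*)/(z+\gamma_*)]$, whose real part is at least $1$ for $\Re z\ge0$. By Lemma \ref{l:conv}(i), $\|\sigma\|\le Cx$. Now $R_0(\tb-p*\tb)\doteq\sigma F$, so $\|\tb-p*\tb\|=o(1)x$ by Step 1. We apply Lemma \ref{l:conv}(iii) with $r=\theta$ and with $r=p^c$, letting first $\delta\to0$ and then $n\to\infty$. With \eqref{lin}, we obtain
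\begin{equation}\label{slow}
\E\|\td-\zeta\tb\|=o(1)x,\qquad\text{and}\qquad\|p^c*\tb-m\tb\|=o(1)x\quad\text{if }m<\infty .
\end{equation}

\emph{Step 4: conclusion when $m<\infty$.} Subtract from \eqref{D} its equilibrium version, divide by $R_0$, and use \eqref{slow}:
\[
\big\|m\tb-\E[(m-\zeta)k]\oc\tb\big\|=o(1)x .
\]
The kernel does not depend on $R_0$. For $\Re z\ge0$ the symbol is $\E[(mz+\gamma_*\zeta)/(z+\gamma_*)]$, with real part
\[
\E\left[\frac{m|z|^2+(m+\zeta)\gamma_*\Re z+\gamma_*^2\zeta}{|z+\gamma_*|^2}\right]>0 .
\]
Lemma \ref{l:conv}(i) gives $x\le o(1)x$. Hence $x=0$ for small $\delta$.

\emph{Step 5: conclusion when $\gamma_*$ is deterministic.} Here $\sigma\doteq-R_0\gamma_*\E[\td]$ by \eqref{Md}. Let $\kappa=R_0\gamma_*\E[\zeta]>0$. For small $\delta$, \eqref{slow} and \eqref{eq3} give
\begin{equation}\label{sign}
\|\sigma+\kappa\tb\|\le\kappa x/4,\qquad b\doteq(1+\sigma)\,p*b .
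\end{equation}
Let $b^+$ and $b^-$ be the upper and lower limits of $b$ in the forward case, and its supremum and infimum in the backward case. Suppose that $x>0$.

If $x=b^+-b_*$, we evaluate \eqref{sign} along a sequence of times realizing $b^+$. This gives $b^+\le(1-3\kappa x/4)_+b^+$, which is impossible. So $x=b_*-b^-$. In the same way $b^-\ge(1+3\kappa x/4)b^-$, so $b^-=0$ and $x=b_*$. In the backward case this is impossible, since along that sequence $\sigma$ is eventually positive, so that $b\ge F/R_0\ge b_*/2$.

In the forward case, \eqref{sign} shows that for $t$ larger than some $T$, either $b(t)\ge b_*/2$ or $\sigma(t)\ge\sigma_0:=\kappa b_*/8$. Since $F\ge R_0\,p*b$,
\begin{equation}\label{low}
b(t)\ge\min\{b_*/2,\ (1+\sigma_0)\,p*b(t)\},\qquad t\ge T .
\end{equation}
Choose $L$ with $(1+\sigma_0)\int_0^Lp>1$, and an open interval $J'$ on which $p>0$. Persistence and \eqref{eF} imply that the continuous function $p*b$ is positive on some open interval $J\subset(T,\infty)$. By \eqref{low} and induction, it is positive on $J+nJ'$ for every $n$. Hence $b\ge\alpha$ on some $[T_1,T_1+L]$ with $T_1\ge T$, for some $\alpha\in(0,b_*/2)$.

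If $b\ge\alpha$ on $[T_1,t)$ with $t\ge T_1+L$, then $(1+\sigma_0)p*b>\alpha$ at $t$, and by continuity near $t$. So the bound extends beyond $t$, by \eqref{low}. Thus $b\ge\alpha$ on $[T_1,\infty)$, which contradicts $b^-=0$. \qed

\subsection{Proof of Proposition \ref{p:main} for large $R_0$}
Now $o(1)\to0$ as $R_0\to\infty$, uniformly over trajectories, and constants do not depend on $R_0$. Note that $F_*\to\infty$. Take $\eps_0=|q|_1/12\le1/12$.

Let $\zeta_0=\inf\{t:\gamma(t)>0\}\in[\eta,t_*]$. As $y\to\infty$, $Q_y$ decreases to $Q_\infty(a)=\P(\zeta_0\ge a)$, also in $L^1$. Hence $b_*$ increases to $b_\infty=1/\E[\zeta_0]$. The laws with densities $q_y$ converge weakly to the law of $\zeta_0$, which therefore dominates $q(a)da$. It follows that $\hat Q_\infty(z)=(1-\E[e^{-z\zeta_0}])/z$ has no zero in $\Re z\ge0$. So Lemma \ref{l:conv}(ii) applies to $r_0=Q_\infty$.

\emph{Step 1: there is $\kappa>0$ such that, for large $R_0$, every forward trajectory eventually satisfies $F\ge\kappa R_0$.} Choose $a_0>0$ with $\P(\eta>a_0)>0$. Since $I\le1$, \eqref{eI} gives $\int_{t-a_0}^tb\le1/\P(\eta>a_0)$. So there is a constant $K$ such that
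\begin{equation}\label{K}
\int_{t-a}^tb\le K(1+a)\qquad\text{for all }t\text{ and all }a\ge0 .
\end{equation}
Since $\theta\le1/2$ on $[t_*,\infty)$, we have $d\le(M+K(1+t_*))/2$. The first identity in \eqref{Md} then gives $M\le2/\gamma_*+K(1+t_*)$, and this bound is integrable. Let $G=\{t_*\le L/2,\ \gamma_*\ge1/L\}$. For $L$ large, independently of $R_0$, we get
\begin{equation}\label{G}
\E[M(t)\ind G]\ge1/2\qquad\text{for all large }t .
\end{equation}
For integer $L$, \eqref{eF} and \eqref{K} give
\[
F(t)/R_0\le\lambda_*^\circ\int_{t-L}^tb+2K\lambda^\circ_*\sum_{j\ge L}\P(\eta>j)+o_t(1).
\]
By Proposition \ref{p:all}(i), $\|F\|/R_0\ge b_*\ge b_\infty/2$ for large $R_0$. We can therefore fix $L\ge2a_1$ satisfying \eqref{G}, and $\alpha\in(0,1/4]$, both independent of $R_0$, such that $\int_{t-L}^tb\ge\alpha$ for arbitrarily large $t$.

For such a $t$, we have $F\ge\kappa R_0$ on $[t+L/2,t+2L]$, where $\kappa=\alpha\inf_{[L/2,3L]}p>0$. On $G$, for $s\le t$, it follows that $\Pi(t+L,t+L-s)\le e^{-\kappa R_0/4}\Pi(t,t-s)$. Comparing \eqref{eM} at times $t$ and $t+L$, we obtain, when $\kappa R_0\ge4$,
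\[
\int_t^{t+L}b\ge(1-e^{-\kappa R_0/4})\E[M(t)\ind G]\ge1/4\ge\alpha .
\]
The argument can thus be repeated with $t+L$ in place of $t$, and the claim follows.

\emph{Step 2: for large $R_0$, every forward trajectory satisfies $\|F-F_*\|\le\eps_0F_*$.} Suppose that this fails for trajectories with $R_0=R^{(n)}\to\infty$. By Step 1 and \eqref{eM},
\[
Q_\infty*b_n\le1\le Q_{\kappa R^{(n)}}*b_n+o_t(1).
\]
Choose $t_n$ so large that the error term is at most $1/n$ on $[t_n-n,\infty)$ and $\E[\lambda_0(t_n)]\le1$, and such that $|F_n(t_n)/F_{*,n}-1|>\eps_0$. By \eqref{K}, along a subsequence, the measures $b_n(t_n+s)ds$ converge vaguely to a measure $\nu$ on $\R$ that satisfies the same bound.

Let $\varphi\ge0$ be continuous with compact support. Convolving the last display with $\varphi$ and letting $n\to\infty$ gives $Q_\infty*(\varphi*\nu)=\int\varphi$. So the bounded continuous function $\varphi*\nu-b_\infty\int\varphi$ is annihilated by $Q_\infty$. By Nyman's theorem it is annihilated by all of $L^1(\R_+)$, and hence vanishes. Thus $\nu(ds)=b_\infty ds$.

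The function $p$ is continuous almost everywhere and bounded by $\lambda_*^\circ\P(\eta>\cdot)$. By \eqref{eF} and \eqref{K}, $F_n(t_n)/R^{(n)}\to b_\infty$. Since also $F_{*,n}/R^{(n)}\to b_\infty$, we have a contradiction.

\emph{Step 3: contraction.} Consider a trajectory of either kind, and put $\eps=\|F-F_*\|/F_*\le\eps_0$ and $Y(a)=F_*\Gamma(a)$. For fixed $a$,
\[
\|\Pi(\cdot,a)-e^{-Y}\|\le\eps Ye^{-Y/2},\qquad\|F\,\Pi(\cdot,a)-F_*e^{-Y}\|\le\eps F_*(1+Y)e^{-Y/2}.
\]
Moreover,
\[
\int_0^\infty F_*\gamma(1+Y)e^{-Y/2}da=6,\qquad \E\int_0^\infty Ye^{-Y/2}da\le4|Q_{F_*/4}-Q_{F_*/2}|_1=o(1).
\]
We insert these bounds in the third relation of \eqref{eq3}, and in the second multiplied by $F$. In the forward case Fatou's lemma applies, since $\Pi(t,a)\le e^{-Y(a)/2}$ once $t-a$ is large, and earlier infection times contribute $o_t(1)$. As $b_*|Q_{F_*}|_1=|q_{F_*}|_1=1$, we obtain
\begin{equation}\label{pert}
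\|Q_{F_*}*\tb\|\le o(1)\,\eps(b_*+x),\qquad\|\tb-q_{F_*}*\tb\|\le6\eps(b_*+x).
\end{equation}
By \eqref{fx}, $\eps b_*=\|p*\tb\|\le x$. The first inequality in \eqref{pert} thus gives $\|Q_\infty*\tb\|=o(1)x$. By Lemma \ref{l:conv}(ii), $\|p*\tb\|=o(1)x$ and $\|q*\tb\|=o(1)x$. Also
\[
|q_{F_*}-q|_1=1-|q|_1+2|(q-q_{F_*})_+|_1=1-|q|_1+o(1).
\]
The second inequality in \eqref{pert} now yields
\[
x\le\|q*\tb\|+|q_{F_*}-q|_1x+6\|p*\tb\|+6\eps_0x\le\big(1-|q|_1/2+o(1)\big)x .
\]
Hence $x=0$ for large $R_0$. \qed

\subsection{Proof of Theorem \ref{th:sharp}}
Since $\eta$ is exponential, $F=R_0I$ and $I'=\sigma I$, where $\sigma=R_0S-1$. Individuals recover at total rate $I$. For (i) and (ii) we take
\[
\gamma(t)=(1-\vartheta(t-\eta))\ind{t\ge\eta},
\]
where $\vartheta:\R_+\to[0,1]$ is deterministic, right-continuous and decreases to $0$. For a standard initial condition, \eqref{eS} and \eqref{eM} become
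\begin{equation}\label{SIRS}
\begin{aligned}
S(t)&=1-I(t)-\int_0^t\vartheta(t-s)\pi(t,s)I(s)ds,\\
1&=I(t)+(1-I(0))e^{-\Phi(t)}+\int_0^t\pi(t,s)I(s)ds,
\end{aligned}
\end{equation}
where $\pi(t,s)=\exp(-\int_s^t(1-\vartheta(s'-s))F(s')ds')$. We set $I=0$ for negative times.

\begin{lemma}\label{l:relax}
Let $0<r_1\le r_2<1$ and $\Theta\ge0$. There are $\iota,\rho\in(0,1/2)$ and $T>0$, depending only on $r_1,r_2,\Theta$, with the following property. Let $\delta\in(0,1]$, $r\in[r_1,r_2]$, $R_0=1/(1-\delta r)$ and $\tau\ge T/\delta$. Suppose that $\vartheta=\vartheta_0+\delta\ind{[0,\tau)}+\vartheta_1$, where $\vartheta_0\ge0$ is supported in $[0,\tau/2]$, $|\vartheta_0|_1\le\Theta$ and $0\le\vartheta_1\le\delta\rho$. If $I(0)=\delta\iota$, then $\liminf I\le\delta\iota/2$ and $\limsup I\ge\delta\iota$.
\end{lemma}

\begin{proof}
All constants depend only on $r_1,r_2,\Theta$. Put $\bar R=1/(1-r_2)$, $C_0=3+2/r_1$ and $J(t)=\int_{t-\tau}^tI$. We always have $\sigma\le R_0-1\le\bar R\delta$. Call $t_0$ a \emph{starting time} if $I(t_0)=\delta\iota$ and $J(t_0)\le C_0\iota$. Time $0$ is one. It suffices to show that each starting time is followed by another, at least $\tau$ later, with $I\le\delta\iota/2$ at some time in between. We shift time so that $t_0=0$, and measure $\Phi$ from that time.

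\emph{The outbreak.} Let $W(t)=1-I(t)-\int_{t-\tau}^t\pi(t,s)I(s)ds$. By \eqref{SIRS}, this is the mass of uninfected individuals who have not recovered within the last $\tau$ units of time. It is depleted at a per capita rate between $(1-\rho)F$ and $F$. Its total gain during $[0,\tau]$ is at most $J(0)$, and $W(0)\ge1-(1+C_0)\iota$. Hence $|W-e^{-\Phi}|\le(1+C_0)\iota+\rho$ on $[0,\tau]$. Let $u_0=-\log(1-r)$. By \eqref{SIRS}, on $[0,\tau]$,
\[
\sigma=R_0\delta g-f,\qquad|g-(e^{-\Phi}-e^{-u_0})|\le\alpha:=(1+C_0)\iota+2\rho,\qquad0\le f\le R_0(I+\vartheta_0*I).
\]
If $C_0\iota\le1$, then $\int_0^tf\le(1+\Theta)\Phi(t)+\bar R\Theta$. So $V=I\exp(\int_0^tf)$ satisfies $I\le V\le C_1I$ as long as $\Phi\le u_0+1$. Furthermore $dV/d\Phi=\delta gV/I$.

For small $\alpha$, $g$ is bounded below by a positive constant while $\Phi\le u_0/2$. During that period $V$ increases, up to a value of at least $c_1\delta$, where $c_1>0$ does not depend on $\iota$. Afterwards, while $\Phi\le u_0+v$ with $v\le1$, we have $dV/d\Phi\ge-\delta C_1(\alpha+v)$. Fix $v>0$ such that $2C_1v(u_0+1)\le c_1/2$ for all $r\in[r_1,r_2]$. Then fix $\iota\le c_1/2$ and $\rho$ so small that the above conditions hold, and also
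\[
\alpha\le v,\qquad\alpha\le c_2:=(1-r_2)(1-e^{-v})/2,\qquad(1+C_0+\Theta)\iota+\rho\le r_1/2 .
\]
Then $V\ge\delta\iota$, and so $F\ge\delta\iota/C_1$, until $\Phi$ reaches $u_0+v$. This happens before time $T_0/\delta$, for a constant $T_0$, and we take $T\ge T_0$. From then until $\tau$, we have $\sigma\le-c_2\delta$. Therefore
\[
I(t)\le\delta\iota\,C_2e^{-c_2\delta t}\quad\text{on }[0,\tau],\qquad C_2=e^{(\bar R+c_2)T_0}.
\]

\emph{The next starting time.} Choose $T_1$ with $C_2e^{-c_2T_1}\le c_2$, so that $\int_{T_1/\delta}^\tau I\le\iota$. Then choose $T\ge T_0+T_1$ with $C_2e^{-c_2T/2+\bar RT_1}\le1/(2+T_1)$. With $t_1=\tau+T_1/\delta$, we get $I\le\delta\iota/(2+T_1)$ on $[\tau/2,t_1]$, and $J(t_1)\le2\iota$.

Let $t_2$ be the first time after $t_1$ at which $I=\delta\iota$ or $J=C_0\iota$. On $[t_1,t_2)$, \eqref{SIRS} gives $S\ge1-\delta((1+C_0+\Theta)\iota+\rho)$, so $\sigma\ge\delta r_1/2$. Hence $t_2<\infty$, and
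\[
J(t_2)\le2\iota+\int_{t_1}^{t_2}I\le2\iota+\frac{2I(t_2)}{\delta r_1}<C_0\iota .
\]
So $I(t_2)=\delta\iota$, and $t_2$ is a starting time.
\end{proof}

For (i), apply the lemma with $\delta=1$, $\vartheta_0=\vartheta_1=0$ and $\tau=T$, choosing $[r_1,r_2]\supset\{1-1/R_0:R_0\in\mathcal K\}$. Assumption \ref{a:large} holds by Remark \ref{r:ass}.

For (ii), take $r_1=r_2=1/2$ and $\vartheta=\sum_{n\ge1}\delta_n\ind{[0,\tau_n)}$, constructed by induction. Let $\rho_n$ and $T^{(n)}$ be the constants of the lemma for $\Theta=\sum_{j<n}\delta_j\tau_j$. Put $\tau_n=T^{(n)}/\delta_n$, with $\delta_n\le2^{-n}$ so small that
\[
\tau_n\ge2\tau_j\ \text{ and }\ \delta_n\le2^{-n}\delta_j\rho_j\quad(j<n),\qquad\delta_n\int_0^{\tau_n}\frac{dt}{w(t)}\le2^{-n}.
\]
The last condition can be met because its left side is $T^{(n)}$ times the average of $1/w$ over $[0,\tau_n]$. Then $t_*\le\eta+\tau_1$ and $\E\int\theta/w\le2$. For each $n$ the lemma applies with $R_0=1/(1-\delta_n/2)$, taking $\vartheta_0$ and $\vartheta_1$ to be the sums over $j<n$ and $j>n$.

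For (iii), let $\gamma(t)$ be $\ind{t\ge\eta}$ or $\frac12\ind{t\ge\eta+\tau}$, according to a fair coin independent of $\eta$. Then $R_c=3/2$. Let $I(0)=7/8$ and $0<R_0-3/2\le e^{-5}/8$. The mass $W$ of individuals with susceptibility $1$ solves $W'=-FW+I/2$, so
\[
W=\tfrac18e^{-\Phi}+(1-e^{-\Phi})/(2R_0).
\]
Since $S\le(1+W)/2$ and $R_0\le2$,
\[
\sigma\le\tfrac12(R_0-3/2)-\tfrac18e^{-\Phi}\le-c:=-e^{-5}/16\qquad\text{as long as }\Phi\le5 .
\]
No individual of the second type is reinfected before time $\tau$. Hence $\frac12\int_0^\tau I\le1$, and $\Phi(\tau)\le4$. While $\Phi\le5$ we have $F(t)\le2e^{-ct}$. If $2e^{-c\tau}<c$, then $\Phi$ never reaches $5$, and the solution dies out. \qed

\section{Proofs for the FLLN}\label{s:pflln}

We construct the process from independent Poisson random measures $\mathcal Q_k$, $k\le N$. Their atoms are of the form $(s,u,\lambda,\gamma)$, and their intensity is Lebesgue measure on $\R_+\times[0,\lambda_*]$ times the law of $(\lambda,\gamma)$. At such an atom, individual $k$ is infected and receives $(\lambda,\gamma)$ if $u$ is at most his or her infection rate at time $s^-$.

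The state at time $n$ is the list of current pairs, each shifted by its age. Given this state, the process restarts afresh. Let $\nu_n^N$ be the empirical law of this list, and let $X^\nu$ be the solution of \eqref{eF}--\eqref{eI} with initial law $\nu$. Let $\eps_0$ be as in Proposition \ref{p:main}.

\begin{lemma}\label{l:conc}
For $L,\eps>0$ there are $C,c>0$ such that, for every $N$ and every deterministic initial state with empirical law $\nu$,
\[
\P\Big(\sup_{t<L}|X^N(t)-X^\nu(t)|>\eps\Big)\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
As in \cite{FPPZ}, we use the same $\mathcal Q_k$ to construct independent individuals who are subject to the force of infection $F^\nu$. Let $\hat X^N$ denote their averages. By \cite[Lemma 6.1]{FPPZ}, applied to the initial law $\nu$, we have $\E[\hat X^N]=X^\nu$.

The initial pairs contribute deterministic terms to $\hat F^N$ and $\hat I^N$, which we subtract. Each coordinate of $\hat X^N$ is then an average of independent, uniformly bounded processes $Y_k$. Given $h>0$, partition $[0,L)$ into at most $(L+1)/h+1$ intervals $[t_j,t_{j+1})$ of length at most $h$, on each of which the average of the initial susceptibility functions increases by at most $h$.

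Let $O_{kj}$ be the oscillation of $Y_k$ on the $j$th interval. The probability that $\mathcal Q_k$ has an atom during this interval is at most $\lambda_*h$. If it has none, $O_{kj}$ is bounded by the oscillation of the initial susceptibility plus the oscillations of the functions attached to earlier atoms. Hence
\[
\frac1N\sum_k\E[O_{kj}]\le Ch+\lambda_*\int_0^L\E\big[\operatorname{osc}_{[a,a+h]}\lambda+\operatorname{osc}_{[a,a+h]}\gamma+\ind{a<\eta\le a+h}\big]da .
\]
The right side does not depend on the initial state, and it tends to $0$ with $h$ because the functions are c\`adl\`ag. Apply Hoeffding's inequality to the averages over $k$ of $Y_k(t_j)$ and of $O_{kj}$. For each $\eps'>0$, this gives $\sup_{t<L}|\hat X^N-X^\nu|\le\eps'$ outside an event of probability at most $Ce^{-cN}$.

Let $Z(t)$ count the individuals for whom the two constructions have disagreed on an atom by time $t$. Its intensity is at most $N|F^N-F^\nu|\le\lambda_*Z+N|\hat F^N-F^\nu|$. Write $Z$ as a unit Poisson process $\mathcal P$ evaluated at the compensator of $Z$, which is at most $\lambda_*LN$. Outside an exponentially small event, $|\mathcal P(y)-y|\le\eps'N$ for all $y\le\lambda_*LN$. Gronwall's lemma then gives $Z(t)\le\eps'N(1+L)e^{\lambda_*L}$ for $t<L$. Since $|X^N-\hat X^N|\le(1+\lambda_*)Z/N$, the lemma follows.
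\end{proof}

Call a pair \emph{$\ell$-bad} if $\gamma(\ell)<1/\ell$, and let $B_\ell$ be the set of such pairs. A pair that is not $\ell$-bad has $\eta\le\ell$, and its shifts are not $\ell$-bad.

\begin{lemma}\label{l:forget}
For every $\eps>0$ there is $\alpha>0$ such that for every $\ell$ there is an integer $L$ with the following property. If $\nu(B_\ell)\le\alpha$, $t\ge L$, and $|F^\nu-F_*|\le\eps_0F_*$ on $[0,t)$, then $|X^\nu(t)-X_*|\le\eps$.
\end{lemma}

\begin{proof}
Under these conditions, at times $s\in[\ell,t]$, the initial terms in \eqref{eF}--\eqref{eM} are at most $(1+\lambda_*)(\alpha+e^{-F_*(s-\ell)/(2\ell)})$. If the lemma fails, there are therefore solutions $X_j$ and times $t_j\ge j$ such that $|F_j-F_*|\le\eps_0F_*$ on $[0,t_j)$, the initial terms tend to $0$ uniformly on $[t_j-j,t_j]$, and $|X_j(t_j)-X_*|>\eps$.

Shift $t_j$ to $0$. Along a subsequence, $b_j$ converges weak-$*$ in $L^\infty(-\infty,0)$ to some $b$. Then $F_j\to F:=R_0\,p*b$ pointwise, and so $\Pi_j\to\Pi$ pointwise. Wherever $b_j(t-a)\neq0$, we have $\Pi_j(t,a)\le e^{-F_*\Gamma(a)/2}$, whose expectation is integrable in $a$. So we may pass to the limit in \eqref{eS}, \eqref{eI} and \eqref{eM} at every $t\le0$. In particular $S_j$ converges pointwise to some $S$, and $b=SF$ almost everywhere. Thus $(S,F)$ is a backward trajectory. By Proposition \ref{p:main}, $X_j(t_j)\to X_*$, which is a contradiction.
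\end{proof}

\begin{lemma}\label{l:tight}
Let $T_0,\alpha>0$ and $\tau_N=\inf\{t\ge T_0:|F^N(t)-F_*|>\eps_0F_*/2\}$. There are $\ell,c>0$ such that $\P(n\le\tau_N,\ \nu_n^N(B_\ell)>\alpha)\le e^{-cN}$ for all $n$ and $N$.
\end{lemma}

\begin{proof}
Suppose that $n\le\tau_N$ and that the pair of individual $k$ at time $n$ is $\ell$-bad. Since $F^N\ge F_*/2$ on $[T_0,\tau_N)$, one of the following two events occurs. Either the initial pair of $k$ is $\ell$-bad, or $\mathcal Q_k$ has an atom $(s,u,\lambda,\gamma)$ with $s\le n$ and $(\lambda,\gamma)\in B_\ell$, and no atom in $(s+T_0+t_*,n)\times[0,\gamma_*F_*/4]$. The unions of these two events are independent over $k$. By the Mecke formula, each has probability at most
\[
\P(\gamma_0(\ell)<1/\ell)+\lambda_*\E\Big[\Big(T_0+t_*+\frac4{\gamma_*F_*}\Big)\ind{\gamma(\ell)<1/\ell}\Big].
\]
By Assumption \ref{a:0}, this is less than $\alpha/2$ for large $\ell$. Hoeffding's inequality concludes the proof.
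\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{th:flln}]
We may assume that $\eps<\eps_0F_*/4$. By Theorem \ref{th:near} or \ref{th:large}, there is an integer $T_0$ such that $|X-X_*|\le\eps$ on $[T_0,\infty)$. Take $\alpha$ from Lemma \ref{l:forget}, then $\ell$ from Lemma \ref{l:tight}, and then $L$ from Lemma \ref{l:forget}. By the FLLN on bounded intervals, Lemmas \ref{l:conc} and \ref{l:tight}, and a union bound, the following hold with probability tending to $1$ if $c$ is small enough:
\begin{itemize}
\item $|X^N-X|\le\eps$ on $[0,T_0+L]$;
\item $|X^N(n+\cdot)-X^{\nu_n^N}|\le\eps$ on $[0,L+1)$, for all integers $n\le e^{cN}$;
\item $\nu^N_n(B_\ell)\le\alpha$, for all integers $n\le e^{cN}\wedge\tau_N$.
\end{itemize}
On this event $\tau_N\ge T_0+L$. Let $T_0+L\le t\le e^{cN}\wedge\tau_N$ and $n=\lfloor t\rfloor-L\ge T_0$. On $[0,t-n)$ we have $|F^{\nu_n^N}-F_*|\le\eps+\eps_0F_*/2\le\eps_0F_*$. Lemma \ref{l:forget} then gives $|X^N(t)-X_*|\le2\eps<\eps_0F_*/2$.

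By right-continuity, $|F^N(\tau_N)-F_*|\ge\eps_0F_*/2$ when $\tau_N$ is finite. Hence $\tau_N>e^{cN}$, and $|X^N-X|\le3\eps$ on $[0,e^{cN}]$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
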